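\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newcommand{\sM}{\mathcal M}
\newcommand{\sE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Higher spectral gaps on hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gaps $\lambda_k-\lambda_{k-1}$, $k\geq2$, of closed hyperbolic manifolds of dimension $n\geq4$. We show that their optimal limit as $\lambda_{k-1}\to0$ is $n-2$, and not the bottom $\frac{(n-1)^2}4$ of the spectrum of $\HH^n$, as it is for surfaces. The upper bound comes from the inequality $\lambda_{k+1}\leq n-2+C\lambda_k^{(n-3)/(n-1)}$, which holds for small $\lambda_k$ on every closed manifold with $\Ric\geq-(n-1)$. Here $C$ depends only on $n$, and both the constant $n-2$ and the exponent are optimal. Extremal sequences of hyperbolic manifolds contain asymptotically totally geodesic hypersurfaces and have eigenvalues near all the numbers $j(n-1-j)$ known from the automorphic spectrum.
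\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $n$. We list the eigenvalues of its Laplacian with multiplicity as
\[ 0=\lambda_0(M)<\lambda_1(M)\leq\lambda_2(M)\leq\cdots. \]
For $\epsilon>0$, let $\sM_n^{\geq\epsilon}$ be the set of closed hyperbolic $n$-manifolds with systole at least $\epsilon$. Wu and Zhang \cite{WZ} proved that, for $n=2$ and fixed $k\geq1$, the largest value of $\lambda_k-\lambda_{k-1}$ among such surfaces of genus $g$ tends to $\frac14$ as $g\to\infty$. Their surfaces satisfy $\lambda_{k-1}\to0$ and $\lambda_k\to\frac14$. Since $\frac14$ is the bottom of the spectrum of $\HH^2$, the natural guess in dimension $n$ is $\frac{(n-1)^2}4$. We show that this guess fails for all $n\geq4$ and $k\geq2$, and we find the correct constant.

\begin{theorem}\label{main}
Let $n\geq4$. For every integer $k\geq2$ and every $\epsilon>0$,
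\[ \lim_{\delta\to0}\ \sup\big\{\lambda_k(M)-\lambda_{k-1}(M):\ M\in\sM_n^{\geq\epsilon},\ \lambda_{k-1}(M)\leq\delta\big\}=n-2. \]
The convergence is uniform in $k$ and $\epsilon$. The limit is the same if $M$ is required to be arithmetic, or to be non-arithmetic.
\end{theorem}

\noindent It follows that no gap of fixed index $k\geq2$ can be asymptotically as long as the gap of $\HH^n$.

\begin{corollary}\label{cor}
For $n\geq4$ there is $c_n>0$ such that, for all $k\geq2$ and $\epsilon>0$,
\[ n-2\leq\limsup_{M\in\sM_n^{\geq\epsilon},\ \mathrm{vol}(M)\to\infty}\big(\lambda_k(M)-\lambda_{k-1}(M)\big)\leq\frac{(n-1)^2}4-c_n. \]
\end{corollary}

Two questions are not settled here. We do not determine the exact value of this upper limit, in which $\lambda_{k-1}$ need not be small. Nor do we decide whether $\lambda_1$ can tend to $\frac{(n-1)^2}4$ as the volume grows when $n\geq4$. Proposition \ref{prop:first} gives a necessary condition for that.

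\subsection{History and related works}
By Cheng \cite{Cheng}, $\limsup\lambda_k\leq\frac{(n-1)^2}4$ for fixed $k$ along any sequence of closed hyperbolic $n$-manifolds with volume tending to infinity. Hide and Magee \cite{HM} showed that this is sharp for $n=2$ and $k=1$. The same is now known for typical surfaces \cite{AM,MPvH}, and a recent preprint \cite{Ram} obtains $\lambda_1>\frac14$ in every large genus. Higher gaps of surfaces were treated by Wu, Zhang and Zhu \cite{WZZ}, and on the thick part in \cite{WZ}.

In higher dimensions the main examples are arithmetic. The next theorem rests on Arthur's classification. We use it only for the lower bounds in Theorem \ref{main} and Corollary \ref{cor}.

\begin{theorem*}[Bergeron--Clozel \cite{BC}]
The spectrum of a congruence hyperbolic $n$-manifold that is not of trialitarian type is contained in
\[ \Big\{j(n-1-j):\ j\in\Z,\ 0\leq j<\tfrac{n-1}2\Big\}\cup\Big[\tfrac{(n-1)^2}4-\big(\tfrac12-\tfrac1{(n+1)^2+1}\big)^2,\ \infty\Big). \]
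In particular, $\lambda_1\geq n-2$ if $n\geq4$.
\end{theorem*}

\noindent The number $n-2$ also appears in the geometry of open manifolds.

\begin{theorem*}[Li--Wang \cite{LW}]
Let $M$ be complete, of dimension $n\geq3$, with $\Ric\geq-(n-1)$ and with spectrum contained in $[n-2,\infty)$. If $M$ has two ends of infinite volume, then it is a warped product $dr^2+\cosh^2\!r\,ds_N^2$ with $N$ compact.
\end{theorem*}

\noindent Theorems \ref{thm:universal} and \ref{thm:rigidity} below can be viewed as quantitative counterparts of this result for closed manifolds.

Inequalities between consecutive eigenvalues have been obtained by bootstrap methods, for Einstein manifolds by Bonifacio and Hinterbichler \cite{BH} and for hyperbolic manifolds by Bonifacio \cite{Bon}. For instance, closed orientable hyperbolic surfaces satisfy $\lambda_{k+1}\leq\frac12+3\lambda_k+(\lambda_k^2+2\lambda_k+\frac14)^{1/2}$ \cite{Bon}, a bound that tends to $1$ as $\lambda_k\to0$. For eigenvalue ratios in non-negative curvature see \cite{Liu,TZ}.

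Our test functions depend on the distance to a hypersurface that realizes the Cheeger constant. This idea is due to Buser \cite{Buser}. It was refined by Agol and by Benson \cite{Benson}, who bounded each $\lambda_k$ in terms of $k$ and the Cheeger constant. The additional difficulty here is to make a test function almost orthogonal to an arbitrary number of eigenfunctions, with an optimal error.

\subsection{Proof sketch of Theorem \ref{main}}
The proof has three parts.

\subsubsection{A universal inequality}
The upper bound needs only a lower bound on the Ricci curvature, and it has a version in every dimension. Put
\[ L_n=\begin{cases}\frac14,&n=2,\\ n-2,&n\geq3,\end{cases}\qquad
\omega_n(t)=\begin{cases}(\log t)^{-2},&n=2,3,\\ t^{\frac{n-3}{n-1}},&n\geq4.\end{cases} \]

\begin{theorem}\label{thm:universal}
For each $n\geq2$ there are $\delta_n,C_n>0$ with the following property. If $M$ is a closed connected $n$-manifold with $\Ric\geq-(n-1)$, and $k\geq1$ satisfies $\lambda_k(M)\leq\delta_n$, then
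\[ \lambda_{k+1}(M)\leq L_n+C_n\,\omega_n(\lambda_k(M)). \]
\end{theorem}

\noindent There is no assumption on the volume, the diameter, the injectivity radius or the size of $k$. For every $n$ and $k$, both $L_n$ and the order of the remainder are optimal (Proposition \ref{prop:sharp}).

The reason for the theorem is that a small eigenvalue forces a thin neck. The neck cannot open faster than $\cosh^{n-1}r$, and so it carries a function with Rayleigh quotient at most about $L_n$. In the extremal case the neck opens at exactly this rate, which has the following consequences.

\begin{theorem}\label{thm:rigidity}
Let $n\geq4$, and let $M_i$ be closed connected $n$-manifolds with $\Ric\geq-(n-1)$. Suppose that $\lambda_{k_i}(M_i)\to0$ and $\lambda_{k_i+1}(M_i)\to n-2$ for some $k_i\geq1$.
\begin{enumerate}
\item Every number $j(n-1-j)$ with $j\in\Z$ and $1\leq j<\frac{n-1}2$, and every number in $[\frac{(n-1)^2}4,\infty)$, is a limit of eigenvalues of the $M_i$.
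\item Suppose that the $M_i$ are hyperbolic, and let $\Sigma_i\subset M_i$ realize the Cheeger constant. For each $\eta>0$, the proportion of the area of $\Sigma_i$ on which the second fundamental form has norm greater than $\eta$ tends to zero.
\end{enumerate}
\end{theorem}

\noindent Thus a single extremal gap forces all the exceptional values in the theorem of Bergeron and Clozel to appear, with no arithmetic hypothesis.

\subsubsection{A trace inequality}
To show that the neck produces a new eigenvalue, we prove that low eigenfunctions have little mass on it. A general trace inequality bounds this mass by $O(\sqrt{\lambda_k})$. In the presence of a gap the inequality improves itself to the optimal order $O(\lambda_k)$.

\begin{proposition}\label{prop:trace}
There are $\delta,C>0$, depending only on $n\geq2$, with the following property. Let $M$ be a closed connected $n$-manifold with $\Ric\geq-(n-1)$, and suppose that $\lambda_k\leq\delta$ and $\lambda_{k+1}\geq\frac14$ for some $k\geq1$. If $A\subset M$ is a Cheeger set, then every $v\in C^\infty(M)$ satisfies
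\[ \int_{\partial A}v^2\leq C\Big(\int_M|\nabla v|^2+\lambda_k\int_Av^2\Big). \]
\end{proposition}

\noindent Taking $v=1$ bounds the Cheeger constant by $C\lambda_k$. This should be compared with the improved Cheeger inequalities of \cite{KLLOT,Liu}, which need no curvature assumption but whose constants grow with $k$.

\subsubsection{The construction}
For the lower bound we follow the gluing pattern of \cite{WZZ,WZ}, with congruence manifolds in place of random surfaces. Write $\sigma_1$ for the second Neumann eigenvalue, so that $\sigma_0=0$.

\begin{proposition}\label{prop:piece}
Let $n\geq4$. For every $w\geq2$ there are compact connected hyperbolic $n$-manifolds $Y$ and $Y'$, each with two totally geodesic boundary components, such that:
\begin{enumerate}
\item the four boundary components are isometric, and have disjoint embedded half-collars of width $w$;
\item all closed geodesics in $Y$ and $Y'$ have length at least $4w$;
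\item $\sigma_1(Y),\sigma_1(Y')\geq n-2-C/w^2$, where $C$ depends only on $n$;
\item $Y$ and $Y'$ are obtained by cutting open arithmetic manifolds defined by non-similar quadratic forms over $\mathbb Q(\sqrt2)$.
\end{enumerate}
\end{proposition}

\noindent A cycle of $k$ such pieces has $\lambda_{k-1}$ close to $0$ and $\lambda_k$ close to $n-2$.

\subsection*{Plan of the paper}
Section \ref{s:prelim} collects facts on Cheeger sets and on a one-dimensional model. Proposition \ref{prop:trace} is proved in Section \ref{s:trace}, and Theorem \ref{thm:universal} in Section \ref{s:universal}. Section \ref{s:congruence} constructs the pieces, and Section \ref{s:main} completes the proof of Theorem \ref{main}. Theorem \ref{thm:rigidity} is proved in Section \ref{s:rigidity}. Section \ref{s:remarks} discusses optimality and the first gap.

\section{Preliminaries}\label{s:prelim}

In this section and the next two, $M$ is a closed connected manifold of dimension $n\geq2$ with $\Ric\geq-(n-1)$. The letters $C,c$ denote positive constants depending only on $n$, and $X\asymp Y$ means $cY\leq X\leq CY$. We write $|\cdot|$ for volume or area, $\norm\cdot$ for the norm of $L^2(M)$, and $\sE(f)=\int|\nabla f|^2$.

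\subsection{Eigenvalues}
Let $E_k$ be the span of orthonormal eigenfunctions for $\lambda_0,\dots,\lambda_k$, and let $P$ be the orthogonal projection onto $E_k$. Then
\begin{equation}\label{eq:spectral}
\sE(Pf)\leq\lambda_k\norm f^2\quad(f\in L^2),\qquad \sE(f)\geq\lambda_{k+1}\norm{f-Pf}^2\quad(f\in H^1).
\end{equation}
We also use two standard forms of the mini-max principle. Suppose that $M$ is divided into $k$ pieces $Y_1,\dots,Y_k$ with smooth boundary, and that $f_i\neq0$ is a Lipschitz function on $Y_i$ vanishing on $\partial Y_i$. Then
\begin{equation}\label{eq:minimax}
\lambda_{k-1}(M)\leq\max_i\frac{\sE(f_i)}{\norm{f_i}^2},\qquad\lambda_k(M)\geq\min_i\sigma_1(Y_i).
\end{equation}

\subsection{Cheeger sets}
The Cheeger constant $h=h(M)$ is the infimum of $\Per(A)/|A|$ over sets of finite perimeter with $0<|A|\leq|M|/2$. Cheeger's inequality \cite{Cheeger} says that $h\leq2\sqrt{\lambda_1}$. The following is a consequence of the regularity theory for isoperimetric regions; see \cite{Buser}, \cite[Appendix C]{Gromov}, \cite{Morgan}, and the summary in \cite[Section 2.1]{Benson}.

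\begin{theorem}\label{thm:regular}
The infimum is attained. Every minimizer agrees, up to a null set, with an open set $A$ having the following properties.
\begin{enumerate}
\item $\Sigma=\partial A$ is also the boundary of $B=M\setminus\overline A$. Outside a closed set of zero $(n-1)$-dimensional measure it is a smooth embedded hypersurface $\Sigma^0$, and $\Per(A)=|\Sigma^0|$.
\item If $x\notin\Sigma$, then every point of $\Sigma$ nearest to $x$ lies in $\Sigma^0$.
\end{enumerate}
\end{theorem}

We call $A$ a \emph{Cheeger set}. We fix one, put $S=|\Sigma|=h|A|$, and write $d$ for the distance to $\Sigma$. Every set $F$ of finite perimeter satisfies $\Per(F)\geq h\min\{|F|,|M|-|F|\}$. Hence
\begin{equation}\label{eq:almost}
\Per(F)\geq S-h\,|\Omega\triangle F|\qquad\text{for }\Omega=A\text{ and for }\Omega=B.
\end{equation}
Applying this to small deformations of $\Sigma^0$ in both directions shows that its mean curvature, the sum of the principal curvatures, has absolute value at most $h$.

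\subsection{Normal coordinates}
From now on assume that $h\leq\frac12$. Let $N$ be the set of unit normals to $\Sigma^0$. It consists of two copies of $\Sigma^0$ and carries the area measure $d\xi$, of total mass $2S$. For a function $f$ on $M$ write $f(\xi,r)=f(\exp r\xi)$. Let $J(\xi,r)$ be the Jacobian of the normal exponential map before the cut point of $\xi$, and let $J(\xi,r)=0$ from the cut point on. By Theorem \ref{thm:regular}(2),
\begin{equation}\label{eq:coordinates}
\int_Mf=\int_N\int_0^\infty f(\xi,r)J(\xi,r)\,dr\,d\xi,
\end{equation}
and $d(\xi,r)=r$ whenever $J(\xi,r)>0$. We need the comparison of Heintze and Karcher \cite{HK} in the following form.

\begin{lemma}\label{lem:HK}
Put $\rho(r)=e^{hr}\cosh^{n-1}r$ and $J(\xi,r)=\theta(\xi,r)\rho(r)$. Then $\theta(\xi,0)=1$ and $\theta(\xi,\cdot)$ is non-increasing.
\end{lemma}

\begin{proof}
Before the cut point, $m=\partial_r\log J$ satisfies $m'\leq n-1-m^2/(n-1)$ and $m(0)\leq h$. Define $r_0\geq0$ by $(n-1)\tanh r_0=h$. Then
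\[ m(r)\leq(n-1)\tanh(r+r_0)\leq(n-1)\tanh r+h=(\log\rho)'(r).\qedhere \]
\end{proof}

In particular, $\theta(\xi,r)=\nu_\xi((r,\infty))$ for a probability measure $\nu_\xi$ on $(0,\infty)$.

\subsection{A one-dimensional model}
Consider the operator
\[ \mathcal Lu=-\cosh^{1-n}r\,\big(\cosh^{n-1}r\,u'\big)'. \]
The substitution $u\mapsto u\cosh^{(n-1)/2}r$ turns it into
\begin{equation}\label{eq:PT}
-\frac{d^2}{dr^2}+\frac{(n-1)^2}4-\frac{(n-1)(n-3)}{4\cosh^2r}.
\end{equation}
The function $G_0(r)=\cosh^{2-n}r$ satisfies $\mathcal LG_0=(n-2)G_0$. For $R\geq2$, let $\Lambda(R)$ be the lowest eigenvalue of $\mathcal L$ on $[0,R]$ with the conditions $u'(0)=0$ and $u(R)=0$. Let $G=G_R$ be the corresponding eigenfunction with $G(0)=1$. It is positive on $[0,R)$.

\begin{lemma}\label{lem:model}
For $R\geq2$ the following hold.
\begin{enumerate}
\item $\Lambda(R)\leq C$, $G'\leq0$ and $G\leq G_0$. Moreover, $G\geq\frac12$ on an interval $[0,c]$.
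\item $\Lambda(R)-L_n\asymp e^{-(n-3)R}$ if $n\geq4$, and $\Lambda(R)-L_n\asymp R^{-2}$ if $n=2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(R)$. Domain monotonicity gives $\Lambda\leq\Lambda(2)$. Integrating the equation gives first $G'\leq0$ and then $G'(r)\geq-\Lambda r$. This yields the lower bound for $G$ near $0$. Computing the Wronskian of $G$ and $G_0$, we find
\begin{equation}\label{eq:wronskian}
\Big(\frac G{G_0}\Big)'(r)=-(\Lambda-n+2)\cosh^{n-3}r\int_0^rG(s)\cosh s\,ds.
\end{equation}
The ratio $G/G_0$ goes from $1$ to $0$ on $[0,R]$. So $\Lambda>n-2$ and $G\leq G_0$, which completes (1).

Let $n\geq4$. The integral in \eqref{eq:wronskian} is at most $\int_0^\infty\cosh^{3-n}s\,ds<\infty$, and it is at least $c$ when $r\geq1$. Integrating \eqref{eq:wronskian} over $[0,R]$ therefore gives $1\asymp(\Lambda-n+2)e^{(n-3)R}$.

For $n=3$, \eqref{eq:PT} gives $\Lambda=1+\pi^2/(4R^2)$. For $n=2$, the potential in \eqref{eq:PT} is $\frac14+\frac1{4\cosh^2r}$. Dropping its second term gives $\Lambda\geq\frac14+\pi^2/(4R^2)$, and the test function $\sin(\pi r/R)$ gives $\Lambda\leq\frac14+C/R^2$.
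\end{proof}

\section{A trace inequality on Cheeger hypersurfaces}\label{s:trace}

We first prove two estimates that do not involve the spectrum.

\begin{lemma}\label{lem:trace}
Let $\Omega$ be $A$ or $B$. Every Lipschitz function $\phi\geq0$ satisfies
\[ \int_\Sigma\phi\leq\int_\Omega\big(|\nabla\phi|+h\phi\big). \]
Consequently, for all $t>0$ and $u\in C^\infty(M)$,
\begin{gather}
|\Omega\cap\{d<t\}|\geq\frac{St}{1+ht},\label{eq:tube}\\
\int_\Sigma u^2\leq2\norm u_{L^2(\Omega)}\,\sE(u)^{1/2}+h\norm u_{L^2(\Omega)}^2.\label{eq:L2trace}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $\phi\leq1$. The function $(1-\phi)\mathbf 1_\Omega$ has total variation $\int_\Omega|\nabla\phi|+\int_\Sigma(1-\phi)$. Its superlevel sets are $F_s=\Omega\cap\{\phi<1-s\}$ for $0<s<1$. By the coarea formula and \eqref{eq:almost},
\[ \int_\Omega|\nabla\phi|+S-\int_\Sigma\phi=\int_0^1\Per(F_s)\,ds\geq S-h\int_\Omega\phi. \]
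This is the first claim. The other two follow by taking $\phi=(1-d/t)_+$ and $\phi=u^2$.
\end{proof}

\begin{lemma}\label{lem:collar}
Every $v\in C^\infty(M)$ satisfies $\int_{\{d<1\}}v^2\leq C\big(\int_\Sigma v^2+\sE(v)\big)$.
\end{lemma}

\begin{proof}
For $r\leq1$ we have $v(\xi,r)^2\leq2v(\xi,0)^2+2\int_0^r|\partial_sv(\xi,s)|^2\,ds$. By Lemma \ref{lem:HK}, $J(\xi,r)\leq CJ(\xi,s)$ for $0\leq s\leq r\leq1$. Multiply the first inequality by $J(\xi,r)$ and integrate using \eqref{eq:coordinates}.
\end{proof}

The gap now lets us split a function $v$ into two functions of small energy, one almost supported in $A$ and the other almost supported in $B$. We apply \eqref{eq:L2trace} to each of them on the side where it is small.

\begin{proof}[Proof of Proposition \ref{prop:trace}]
By Cheeger's inequality, $h\leq2\sqrt\delta$, so we may assume that $h$ is as small as we wish. Put
\[ \beta^2=\int_\Sigma v^2+\sE(v),\qquad\kappa^2=\sE(v)+\lambda_k\int_Av^2,\qquad u=P(v\mathbf 1_A). \]
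We must show that $\beta\leq C\kappa$.

Let $\chi=\min\{1,d\}\mathbf 1_A$, which is a Lipschitz function. By Lemma \ref{lem:collar},
\[ \norm{v\mathbf 1_A-v\chi}\leq C\beta,\qquad\sE(v\chi)\leq2\sE(v)+2\int_{\{d<1\}}v^2\leq C\beta^2. \]
Since $\lambda_{k+1}\geq\frac14$, the second inequality in \eqref{eq:spectral} gives
\[ \norm{v\mathbf 1_A-u}=\norm{(1-P)(v\mathbf 1_A)}\leq\norm{v\mathbf 1_A-v\chi}+2\sE(v\chi)^{1/2}\leq C\beta. \]
In particular,
\[ \norm{v-u}_{L^2(A)}\leq C\beta\qquad\text{and}\qquad\norm u_{L^2(B)}\leq C\beta. \]
The first inequality in \eqref{eq:spectral} gives $\sE(u)\leq\lambda_k\int_Av^2$. So $\sE(u)$ and $\sE(v-u)$ are at most $2\kappa^2$.

Apply \eqref{eq:L2trace} to $v-u$ on $A$ and to $u$ on $B$. We obtain
\[ \int_\Sigma v^2\leq2\int_\Sigma(v-u)^2+2\int_\Sigma u^2\leq C\beta\kappa+Ch\beta^2. \]
Hence $\beta^2\leq\kappa^2+C\beta\kappa+Ch\beta^2$. If $\delta$ is so small that $Ch\leq\frac12$, this implies $\beta\leq C\kappa$.
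\end{proof}

Taking $v=1$, and then $v\in E_k$, gives the following.

\begin{corollary}\label{cor:trace}
Under the hypotheses of Proposition \ref{prop:trace}, we have $h\leq C\lambda_k$, and $\int_\Sigma v^2\leq C\lambda_k\norm v^2$ for all $v\in E_k$.
\end{corollary}

\section{Proof of Theorem \ref{thm:universal}}\label{s:universal}

Fix $R\geq2$ with $hR\leq1$. Our test function is
\[ g=\begin{cases}G_R(d),&d\leq R,\\0,&d>R.\end{cases} \]
By Lemma \ref{lem:model}(1) and \eqref{eq:tube},
\begin{equation}\label{eq:normg}
\norm g^2\geq cS.
\end{equation}
We estimate its energy and then its projection onto $E_k$. The first estimate keeps a non-negative defect term, which is used only in Section \ref{s:rigidity}.

\begin{lemma}\label{lem:energy}
Put $D=\int_N\int_{(0,R]}G|G'|\rho\,d\nu_\xi\,d\xi$. Then
\[ \sE(g)+D\leq\big(\Lambda(R)+Ch\big)\norm g^2. \]
\end{lemma}

\begin{proof}
The function $F=GG'\rho$ is non-positive and vanishes at $0$ and at $R$. The equation for $G$ gives
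\[ F'=\big(G'^2-\Lambda(R)G^2-hG|G'|\big)\rho. \]
For each $\xi\in N$ we have $\int_0^RF'\theta(\xi,r)\,dr=\int_{(0,R]}F\,d\nu_\xi$. Integrating over $N$, and using the Cauchy--Schwarz inequality, we get
\[ \sE(g)+D=\Lambda(R)\norm g^2+h\int_Mg|\nabla g|\leq\Lambda(R)\norm g^2+h\norm g\,\sE(g)^{1/2}. \]
This implies $\sE(g)\leq C\norm g^2$. Inserting this bound in the last term proves the lemma.
\end{proof}

\begin{lemma}\label{lem:projection}
Every $v\in C^\infty(M)$ satisfies
\[ \Big|\int_Mgv\Big|^2\leq Ce^{2R}S\Big(\int_\Sigma v^2+\sE(v)\Big). \]
\end{lemma}

\begin{proof}
Put $\Phi(\xi,s)=\int_s^RG(r)J(\xi,r)\,dr$. Since $\theta$ is non-increasing and $G\rho\leq G_0\rho=e^{hr}\cosh r$, we have
\[ \Phi(\xi,s)\leq Ce^R\theta(\xi,s). \]
Writing $v(\xi,r)=v(\xi,0)+\int_0^r\partial_sv(\xi,s)\,ds$ gives
\[ \int_0^RGvJ\,dr=v(\xi,0)\Phi(\xi,0)+\int_0^R\partial_sv(\xi,s)\,\Phi(\xi,s)\,ds. \]
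Also $\int_0^R\theta^2J^{-1}\,ds\leq\int_0^\infty\rho^{-1}\,ds\leq C$, where the first integrand is taken to be $0$ when $J=0$. By the Cauchy--Schwarz inequality,
\[ \Big|\int_0^RGvJ\,dr\Big|\leq Ce^R\Big(v(\xi,0)^2+\int_0^R|\partial_sv|^2J\,ds\Big)^{1/2}. \]
Now integrate over $N$, which has mass $2S$, and apply the Cauchy--Schwarz inequality once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Write $\lambda=\lambda_k\leq\delta_n$. We may assume that $\lambda_{k+1}\geq\frac14$, since $L_n\geq\frac14$. For small $\delta_n$, Corollary \ref{cor:trace} applies and gives $h\leq C\lambda$. Choose
\begin{equation}\label{eq:R}
R=\frac1{n-1}\log\frac1\lambda\quad\text{if }n\geq4,\qquad R=\frac14\log\frac1\lambda\quad\text{if }n=2,3.
\end{equation}
If $\delta_n$ is small enough, then $R\geq2$ and $hR\leq1$.

Apply Lemma \ref{lem:projection} to unit vectors $v\in E_k$. By Corollary \ref{cor:trace} and \eqref{eq:normg},
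\[ \norm{Pg}^2\leq Ce^{2R}\lambda S\leq Ce^{2R}\lambda\norm g^2. \]
Together with \eqref{eq:spectral} and Lemma \ref{lem:energy}, this gives
\begin{equation}\label{eq:key}
\lambda_{k+1}\big(1-Ce^{2R}\lambda\big)+\frac D{\norm g^2}\leq\Lambda(R)+C\lambda.
\end{equation}
If $n\geq4$, then $e^{2R}\lambda=e^{-(n-3)R}=\omega_n(\lambda)$. If $n=2$ or $3$, then $e^{2R}\lambda=\sqrt\lambda$ and $R^{-2}=16\,\omega_n(\lambda)$. In both cases Lemma \ref{lem:model}(2) and \eqref{eq:key} give
\[ \lambda_{k+1}\big(1-C\omega_n(\lambda)\big)\leq L_n+C\omega_n(\lambda). \]
The theorem follows after decreasing $\delta_n$ once more.
\end{proof}

\section{Pieces from congruence manifolds}\label{s:congruence}

In this section we prove Proposition \ref{prop:piece}. The first step shows that cutting along a hypersurface with a wide collar creates no eigenvalue much below $n-2$. It plays the role of \cite[Theorem 1.2]{WZ}.

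\begin{lemma}\label{lem:cut}
Let $X$ be a closed hyperbolic $n$-manifold with $n\geq3$ and $\lambda_1(X)\geq n-2$. Let $Z\subset X$ be a closed two-sided totally geodesic hypersurface whose $w$-neighborhood is an embedded collar, where $w\geq2$. If $Y$ is obtained by cutting $X$ along $Z$, then
\[ \sigma_1(Y)\geq n-2-C/w^2. \]
In particular, $Y$ is connected when $w$ is large.
\end{lemma}

\begin{proof}
Let $f\in C^\infty(Y)$ satisfy $\int f=0$ and $\int f^2=1$. Let $r$ be the distance to $\partial Y$, and put
\[ \alpha=\frac\pi2\min\Big\{1,\frac{2r}w\Big\},\qquad f_1=f\cos\alpha,\qquad f_2=f\sin\alpha. \]
Then $\norm{f_1}^2+\norm{f_2}^2=1$ and $\sE(f_1)+\sE(f_2)\leq\sE(f)+\pi^2/w^2$.

The function $f_1$ is supported in $\{r\leq w/2\}$, where the metric is $dr^2+\cosh^2\!r\,ds_Z^2$. On this set $G_0(r)$ is a positive eigenfunction with eigenvalue $n-2$, and its normal derivative vanishes on $\partial Y$. Integration by parts gives
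\[ \sE(f_1)-(n-2)\norm{f_1}^2=\int G_0^2\,|\nabla(f_1/G_0)|^2\geq0. \]

The function $f_2$ vanishes on $\partial Y$, so it defines a Lipschitz function on $X$. Moreover, $f_2-f$ is supported in $\{r\leq w/2\}$ and $|f_2-f|\leq|f|$. Hence
\[ \frac1{|X|}\Big(\int f_2\Big)^2=\frac1{|X|}\Big(\int(f_2-f)\Big)^2\leq\frac{|\{r\leq w/2\}|}{|\{r<w\}|}\leq Ce^{-(n-1)w/2}. \]
Since $\lambda_1(X)\geq n-2$, it follows that $\sE(f_2)\geq(n-2)\norm{f_2}^2-Ce^{-(n-1)w/2}$. Adding the two estimates proves the lemma.
\end{proof}

The hypersurfaces we use are those of Millson \cite{Millson}.

\begin{proof}[Proof of Proposition \ref{prop:piece}]
It suffices to treat large $w$.

\underline{Step 1: the manifolds}. Let $K=\mathbb Q(\sqrt2)$ and $\mathcal O=\Z[\sqrt2]$. For $a\in\{1,17\}$ put
\[ q_a=q+ax_n^2,\qquad q=-\sqrt2\,x_0^2+x_1^2+\cdots+x_{n-1}^2. \]
The Galois conjugate of $q_a$ is positive definite, so $\SO(q_a,\mathcal O)$ is a cocompact lattice in $\SO(n,1)$. For an integer $m\geq3$, let $\Gamma_a(m)$ be its subgroup of matrices congruent to the identity modulo $m$. This group is torsion free by Minkowski's lemma.

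The spinor norm maps the finitely generated group $\SO(q_a,\mathcal O)$ onto a finite subgroup of $K^\times/(K^\times)^2$. Each non-trivial class in this subgroup stays non-trivial at some finite place, and the local spinor norms are locally constant. So for all multiples $m$ of some $m_0\geq3$, the groups $\Gamma_a(m)$ have trivial spinor norm and lie in the identity component of $\SO(n,1)$. We consider only such $m$, and put $X_a=\Gamma_a(m)\backslash\HH^n$.

By the theorem of Bergeron and Clozel, $\lambda_1(X_a)\geq n-2$. A cocompact lattice has finitely many conjugacy classes of bounded translation length, and a non-trivial element lies in only finitely many of the normal subgroups $\Gamma_a(m)$. So we may choose $m$ with $\sys(X_a)\geq4w$ for both values of $a$.

\underline{Step 2: the hypersurfaces}. Let $\Pi\subset\HH^n$ be the hyperplane $\{x_n=0\}$. The reflection $\tau$ in $\Pi$ normalizes $\Gamma_a(m)$. Suppose that $\gamma\in\Gamma_a(m)$ and $\gamma\Pi\neq\Pi$. Then $\tau\gamma\tau\gamma^{-1}$ is a non-trivial element of $\Gamma_a(m)$, and it is the product of the reflections in $\Pi$ and $\gamma\Pi$. It is neither elliptic nor parabolic, so its translation length is twice the distance between these hyperplanes. That distance is therefore at least $2w$.

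If instead $\gamma\Pi=\Pi$, then $\gamma e_n=\pm e_n$, and the sign is $+$ because $m\geq3$. So $\gamma$ preserves the sides of $\Pi$. The stabilizer of $\Pi$ is thus the principal congruence subgroup of level $m$ in $\SO(q,\mathcal O)$, which does not depend on $a$.

Hence $\Pi$ projects to a closed, connected, two-sided, embedded totally geodesic hypersurface of $X_a$. It has an embedded collar of width $w$ on each side, and its isometry type does not depend on $a$. Let $Y$ and $Y'$ be obtained by cutting $X_1$ and $X_{17}$ along these hypersurfaces. Then (1) and (2) hold, and Lemma \ref{lem:cut} gives (3) and connectedness.

\underline{Step 3: the forms are not similar}. If $n$ is odd, the determinant modulo squares is a similarity invariant, and $17$ is not a square in $K$. If $n$ is even, the Brauer class of the even Clifford algebra is a similarity invariant. The classes for $q_1$ and $q_{17}$ differ by that of the quaternion algebra $(17,\pm\sqrt2)_K$; see \cite[Chapter V]{Lam}. This algebra is ramified at the primes above $17$, because there $\sqrt2\equiv\pm6$, and $\pm6$ are not squares modulo $17$.
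\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s(\delta)$ be the supremum in the statement. Theorem \ref{thm:universal}, applied with the index $k-1\geq1$, gives
\[ s(\delta)\leq n-2+C\delta^{\frac{n-3}{n-1}}\qquad\text{for }\delta\leq\delta_n. \]
It remains to show that $s(\delta)\geq n-2$ for every $\delta>0$.

Let $w$ be large, and take $Y$ and $Y'$ from Proposition \ref{prop:piece}. Let $M_w$ be the $k$-fold cyclic cover of $X_1$ obtained by gluing $k$ copies of $Y$ in a cycle. It is arithmetic. Let $M_w'$ be obtained in the same way from $k-1$ copies of $Y$ and one copy of $Y'$. Gromov and Piatetski-Shapiro \cite{GPS} proved that a closed hyperbolic manifold glued along totally geodesic hypersurfaces from pieces of arithmetic manifolds with non-similar defining forms is not arithmetic. So $M_w'$ is not arithmetic.

Let $M$ be either of these manifolds. A closed geodesic of $M$ either lies in one piece or crosses a whole collar. Thus $\sys(M)\geq2w$, and $M\in\sM_n^{\geq\epsilon}$ for large $w$.

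On each piece, consider the function $\min\{1,r\}$, where $r$ is the distance to the boundary of the piece. Its Rayleigh quotient is at most
\[ \frac{\int_0^1\cosh^{n-1}r\,dr}{\int_1^w\cosh^{n-1}r\,dr}\leq Ce^{-(n-1)w}. \]
By \eqref{eq:minimax} and Proposition \ref{prop:piece}(3),
\[ \lambda_{k-1}(M)\leq Ce^{-(n-1)w},\qquad\lambda_k(M)\geq n-2-C/w^2. \]
Letting $w\to\infty$ gives $s(\delta)\geq n-2$, in both the arithmetic and the non-arithmetic class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The manifolds $M_w$ give the lower bound. For the upper bound, note that $\frac{(n-1)^2}4-(n-2)\geq\frac14$. Choose $c_n\leq\min\{\delta_n,\frac18\}$ with $C_n\omega_n(c_n)\leq\frac18$. If $\lambda_{k-1}\leq c_n$, then Theorem \ref{thm:universal} gives $\lambda_k\leq\frac{(n-1)^2}4-\frac18$. If $\lambda_{k-1}>c_n$, then Cheng's bound gives $\lambda_k-\lambda_{k-1}\leq\frac{(n-1)^2}4-c_n+o(1)$ as the volume tends to infinity.
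\end{proof}

\section{The extremal case}\label{s:rigidity}

In this section we prove Theorem \ref{thm:rigidity}. We apply the constructions of Section \ref{s:universal} to $M_i$, with $R$ given by \eqref{eq:R}, and omit the index $i$. All limits are taken as $i\to\infty$, so $h\to0$ and $R\to\infty$. Put
\[ \bar\theta(r)=\frac1{2S}\int_N\theta(\xi,r)\,d\xi. \]

\begin{lemma}\label{lem:full}
For every fixed $T>0$ we have $\bar\theta(T)\to1$.
\end{lemma}

\begin{proof}
Since $\lambda_{k+1}\to n-2$ and $\Lambda(R)\to n-2$, inequality \eqref{eq:key} gives $D=o(\norm g^2)$. As $n\geq4$ and $hR\leq1$,
\[ \norm g^2\leq2S\int_0^RG_0^2\rho\,dr\leq CS. \]
So $D=o(S)$. By continuous dependence of solutions of $\mathcal Lu=\Lambda u$ on $\Lambda$, we have $G_R\to G_0$ in $C^1$ on compact intervals. Fix $0<t<\min\{1,T\}$. For large $i$, the weight $G|G'|\rho$ is then bounded below on $[t,T]$ by a positive constant independent of $i$. Therefore
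\begin{equation}\label{eq:tT}
\bar\theta(t)-\bar\theta(T)=\frac1{2S}\int_N\nu_\xi((t,T])\,d\xi\to0.
\end{equation}

Adding \eqref{eq:tube} for the two sides of $\Sigma$ gives $\int_0^{2t}\bar\theta\rho\,dr\geq2t/(1+2ht)$. Since $\bar\theta\leq1$ is non-increasing and $\rho\geq1$,
\[ t\big(1-\bar\theta(t)\big)\leq\int_0^{2t}(1-\bar\theta)\rho\,dr\leq\int_0^{2t}\rho\,dr-\frac{2t}{1+2ht}\leq C(t^3+ht^2). \]
With \eqref{eq:tT}, this gives $\limsup(1-\bar\theta(T))\leq Ct^2$. Now let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
\underline{Proof of (1)}. The operator \eqref{eq:PT} on $\R$ is a P\"oschl--Teller operator. Its spectrum consists of the numbers $j(n-1-j)$ with $1\leq j<\frac{n-1}2$ and the half-line $[\frac{(n-1)^2}4,\infty)$. Let $\mu$ be in this spectrum and let $\eta>0$. There are $T>0$ and a real function $U\in C_c^\infty(-T,T)$ such that, in $L^2(\R,\cosh^{n-1}r\,dr)$, the norm of $U$ is $1$ and the norm of $(\mathcal L-\mu)U$ is at most $\eta$.

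Let $y$ and $z$ be the compositions of $U$ and $(\mathcal L-\mu)U$ with the signed distance to $\Sigma$. By Lemma \ref{lem:full},
\begin{equation}\label{eq:yz}
\norm y^2=(1+o(1))S,\qquad\norm z^2\leq(\eta^2+o(1))S.
\end{equation}
Put $W(\xi,r)=\pm\cosh^{n-1}r\,U'(\pm r)$, where the sign is that of the side into which $\xi$ points. Put also $\vartheta=e^{hr}\theta$. For $\phi\in C^\infty(M)$, formula \eqref{eq:coordinates} gives
\[ I:=\int_M\big(\nabla y\cdot\nabla\phi-(\mu y+z)\phi\big)=\int_N\int_0^T\partial_r(W\phi)\,\vartheta\,dr\,d\xi. \]
The values of $W(\xi,0)$ at the two normals through a point are opposite, so $\int_NW(\xi,0)\phi(\xi,0)\,d\xi=0$. Also $W(\xi,T)=0$. Splitting $\vartheta$ into $\theta(\xi,T)$ and the remainder, we obtain
\[ I=\int_NW(\xi,0)\phi(\xi,0)\big(1-\theta(\xi,T)\big)\,d\xi+\int_N\int_0^T\partial_r(W\phi)\big(\vartheta-\theta(\xi,T)\big)\,dr\,d\xi. \]

We apply the Cauchy--Schwarz inequality to both terms. For the first we use $\int_\Sigma\phi^2\leq C\norm\phi_{H^1}^2$, which follows from \eqref{eq:L2trace}. For the second we use $0\leq\vartheta-\theta(\xi,T)\leq J$ and $\vartheta\leq e^{hT}$ on $[0,T]$. With a constant $C_U$ depending only on $n$, $U$ and $T$, this gives
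\[ |I|\leq C_U\norm\phi_{H^1}\sqrt S\,\big(e^{hT}-\bar\theta(T)\big)^{1/2}=o(\sqrt S)\norm\phi_{H^1}. \]
By \eqref{eq:yz}, for large $i$ and all $\phi$,
\[ \Big|\int_M\big(\nabla y\cdot\nabla\phi-\mu y\phi\big)\Big|\leq2\eta\norm y\,\norm\phi_{H^1}. \]
If $y_l$ are the coefficients of $y$ in an orthonormal basis of eigenfunctions, this says that
\[ \sum_l\frac{(\lambda_l-\mu)^2}{1+\lambda_l}\,y_l^2\leq4\eta^2\sum_ly_l^2. \]
So some eigenvalue satisfies $|\lambda_l-\mu|\leq2\eta\sqrt{1+\lambda_l}$. Since $\eta$ is arbitrary, (1) follows.

\underline{Proof of (2)}. Let $\kappa_1,\dots,\kappa_{n-1}$ be the principal curvatures of $\Sigma^0$ in the direction $\xi$. If $M$ is hyperbolic and $\theta(\xi,1)>0$, then
\[ e^h\,\theta(\xi,1)=\prod_{l=1}^{n-1}(1+\kappa_l\tanh1), \]
and all the factors are positive. Their arithmetic mean is at most $1+h$. If $h$ is small and $\theta(\xi,1)$ is close to $1$, we are therefore close to equality in the inequality of arithmetic and geometric means, and all the $\kappa_l$ are close to $0$. By Lemma \ref{lem:full} and Markov's inequality, $\theta(\xi,1)$ is close to $1$ outside a proportion $o(1)$ of $N$.
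\end{proof}

\section{Several further remarks}\label{s:remarks}

We first show that Theorem \ref{thm:universal} cannot be improved, apart from the values of $\delta_n$ and $C_n$.

\begin{proposition}\label{prop:sharp}
For all $n\geq2$ and $k\geq1$ there are closed $n$-manifolds with $\Ric\geq-(n-1)$ and arbitrarily small $\lambda_k$ such that
\[ \lambda_{k+1}\geq L_n+c\,\omega_n(\lambda_k), \]
where $c>0$ depends only on $n$.
\end{proposition}

\begin{proof}
Let $R$ be large, and let $f$ be the $2R$-periodic function equal to $\cosh r$ on $[-R,R]$. Give $(\R/2(k+1)R\Z)\times\mathbb T^{n-1}$ the metric $dr^2+f(r)^2ds_{\mathbb T}^2$, where $\mathbb T^{n-1}$ is a flat torus. Take the torus so small that all the eigenfunctions considered below depend only on $r$.

Cut along the tori $\{r\in2R\Z\}$ to obtain $k+1$ pieces. Each piece is symmetric about its middle torus, so its low Neumann eigenvalues are those of $\mathcal L$ on $[0,R]$ with a Neumann condition at $0$ and a Neumann or Dirichlet condition at $R$. By Sturm's theorem, the smallest positive one is $\Lambda(R)$. Using \eqref{eq:minimax} with the same test functions as in Section \ref{s:main}, we get
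\[ \lambda_k\leq Ce^{-(n-1)R},\qquad\lambda_{k+1}\geq\Lambda(R). \]
Lemma \ref{lem:model}(2) now gives the stated inequality for this Lipschitz metric.

Finally, $|f'|\leq f$, and $f''\leq f$ in the sense of distributions. Both inequalities are preserved by mollification, and for smooth $f$ they imply $\Ric\geq-(n-1)$. Eigenvalues are continuous under uniform convergence of metrics, so a fine enough mollification gives the claim with a smaller $c$.
\end{proof}

Our last remark concerns the first gap. A closed hyperbolic surface of genus $g$ has a homologically non-trivial simple closed geodesic of length $O(\log g)$. So it has a double cover with Cheeger constant $O(g^{-1}\log g)$, however large its own $\lambda_1$ is. In dimension at least $4$ this cannot happen above the threshold $n-2$.

\begin{proposition}\label{prop:first}
For $n\geq4$ and $\eta>0$ there is $c(n,\eta)>0$ with the following property. Let $X$ be a closed connected $n$-manifold with $\Ric\geq-(n-1)$ and $\lambda_1(X)\geq n-2+\eta$. Then every connected cover $M\to X$ of finite degree $m$ satisfies $h(M)\geq c(n,\eta)/m$.
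\end{proposition}

\begin{proof}
Fix $R\geq2$ with $\Lambda(R)\leq n-2+\eta/4$. We may assume that $h=h(M)$ is small in terms of $n$ and $\eta$. Lemma \ref{lem:energy} then gives a function $g\neq0$ on $M$ with $\sE(g)\leq(n-2+\eta/2)\norm g^2$. Its support has volume at most $C_RS\leq C_Rhm|X|$, where $C_R$ depends only on $n$ and $R$.

For $x\in X$, let $\bar g(x)$ be the square root of the sum of $g^2$ over the fiber above $x$. Then $\bar g$ has the same $L^2$ norm as $g$, no larger energy, and support of no larger volume. In particular, $(\int_X\bar g)^2\leq C_Rhm|X|\,\norm g^2$. The Poincar\'e inequality on $X$ gives
\[ (n-2+\eta)(1-C_Rhm)\leq n-2+\eta/2, \]
which bounds $hm$ from below.
\end{proof}

In particular, if closed hyperbolic manifolds with $\lambda_1\to\frac{(n-1)^2}4$ exist in some dimension $n\geq4$, then their connected double covers form a family of expanders.

\end{document}
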